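\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\scd}{scd}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Congruence kernels of arithmetic Kleinian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the congruence kernel of a Bianchi group, or of any arithmetic Kleinian group of simplest type, is a semidirect product $\hat F_\omega\rtimes\hat\ZZ$ with free commutator subgroup. For every arithmetic Kleinian group we prove that the congruence kernel has strict cohomological dimension two. Whether the congruence kernel is itself free remains open.
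\end{abstract}

\section{Introduction}

Let $k$ be a number field with exactly one complex place, let $B$ be a quaternion algebra over $k$ that ramifies at all real places, and let $\OO$ be a maximal order of $B$. The group $\Gamma=\OO^1$ of elements of reduced norm one is a lattice in $\SL_2(\CC)$, which we call an {\bf arithmetic Kleinian group}. The basic examples are the {\bf Bianchi groups}, that is, $\SL_2$ of the ring of integers of an imaginary quadratic field. A {\bf congruence subgroup} is a subgroup that contains $\Gamma(m)=\Gamma\cap(1+m\OO)$ for some $m$. The {\bf congruence kernel} is
\[
C=\ker\big(\hat\Gamma\to\varprojlim\nolimits_m\Gamma/\Gamma(m)\big),
\]
where $\hat\Gamma$ is the profinite completion. We keep this notation throughout.

For $\SL_2(\ZZ)$, Melnikov \cite{Melnikov} proved that the congruence kernel is the free profinite group $\hat F_\omega$ of countable rank, and Zalesskii \cite{Zal05} extended this to all arithmetic lattices in $\SL_2(\mathbb R)$. Much less is known in $\SL_2(\CC)$. Lubotzky showed that $C$ is infinite \cite{Lub83}, and that it contains $\hat F_\omega$ in the Bianchi case \cite{Lub82}. Zalesskii \cite{Zal22} showed that its finitely generated pro-$p$ subgroups are free. Grunewald, Jaikin-Zapirain, Pinto and Zalesskii ask in \cite[Question 3]{GJPZ} whether $C\cong\hat F_\omega$.

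We do not settle this question, but we prove two theorems in its direction. The first says that $C$ is at most one procyclic step away from being free. We say that $\Gamma$ is {\bf of simplest type} if $B^1$, viewed as an algebraic group over $\QQ$, is the spin group of a quaternary quadratic form over a totally real field that has signature $(3,1)$ at one real place and is positive definite at the others. The Bianchi groups are of simplest type, cf.~\cite[Section 10.2]{MR}.

\begin{thm}\label{thm:structure}
If $\Gamma$ is of simplest type, then
\[
C\cong\hat F_\omega\rtimes\hat\ZZ,
\]
and the closed commutator subgroup of $C$ is isomorphic to $\hat F_\omega$. If $\Gamma$ is an arbitrary arithmetic Kleinian group, then both assertions hold for an open normal subgroup of $C$.
\end{thm}

A free profinite group has cohomological dimension one and strict cohomological dimension two. The cohomological dimension of $C$ is one or two, cf.~\cite[Section 5]{GJPZ} and Section~\ref{sec:scd} below, so its strict cohomological dimension is two or three. Our second theorem rules out the latter value.

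\begin{thm}\label{thm:scd}
For every arithmetic Kleinian group and every prime $p$ we have $\scd_p(C)=2$. In particular, $H^2(H,\QQ/\ZZ)=0$ for every closed subgroup $H$ of $C$.
\end{thm}

Theorem~\ref{thm:structure} is proved in Section~\ref{sec:free} by applying the diamond theorems of \cite{BS} and \cite{BSZ} to the fiber of a fibration over the circle. To reach $C$ itself, and not just an open subgroup, the fibration has to live on a congruence cover. Agol and Stover \cite{AS} found such covers for certain Bianchi groups. We need them for all groups of simplest type, and Section~\ref{sec:fiber} supplies a proof based on the Weyl vectors of Borcherds \cite{Borcherds}. The idea of spreading one cohomology class over a whole congruence tower by rational conjugation is taken from \cite{AS}.

Theorem~\ref{thm:scd} is proved in Section~\ref{sec:scd}. It rests on a vanishing statement for completed homology that in substance goes back to Calegari and Emerton \cite{CE11,CE12}. We have to apply it to non-congruence subgroups, and we include a direct proof.

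Section~\ref{sec:appl} contains consequences. We show that $C$ is projective if and only if its open subgroups have torsion-free abelianizations (Theorem~\ref{thm:proj}). For Bianchi groups this is also equivalent to the freeness of their maximal prosolvable quotients (Theorem~\ref{thm:solv}).

\section{Fibered congruence covers}\label{sec:fiber}

For a group $\Delta$ we denote by $\Delta^+$ the intersection of the kernels of all homomorphisms $\Delta\to\ZZ$.

Let $V$ be a quadratic space over $\QQ$ of signature $(n,1)$. The vectors of negative norm in $V\otimes\mathbb R$ form two cones, and we call an isometry {\bf positive} if it preserves each of them. For a lattice $L$ in $V$, let $G_L(m)$ be the group of positive isometries of $L$ that act trivially on $L/mL$. The goal of this section is the following statement and its corollary on fibrations.

\begin{prop}\label{prop:tower}
There exists $m_0$ such that for every multiple $m$ of $m_0$ and every subgroup $\Delta\leq G_L(m)$ we have $\Delta^+\leq G_L(8m)$.
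\end{prop}

\subsection{Weyl vectors}

Fix $r\geq1$. Let $M$ be the orthogonal sum of $r$ copies of the rank one lattice $\langle8\rangle$. Let $K$ be the orthogonal sum of $M$ and the plane $\ZZ z\oplus\ZZ z'$, where $(z,z)=(z',z')=0$ and $(z,z')=-1$. Then $K$ is even, of signature $(r+1,1)$, and its dual is $K^*=\ZZ z\oplus M^*\oplus\ZZ z'$. Let $\tilde O(K)$ be the group of positive isometries of $K$ that act trivially on $K^*/K$.

If $\vartheta$ denotes the odd Jacobi theta function, then $\vartheta(\tau,3w)/\vartheta(\tau,w)$ is a weak Jacobi form of weight $0$ and index $4$ with integral Fourier coefficients; it is the form $\phi_{0,4}$ of \cite{GN}. Hence
\[
\phi(\tau,w_1,\dots,w_r)=\prod_{i=1}^r\frac{\vartheta(\tau,3w_i)}{\vartheta(\tau,w_i)}=\sum_{a\geq0,\ \ell\in M^*}f(a,\ell)\,q^a\zeta^\ell
\]
is a weak Jacobi form of weight $0$ and index $M$, and $\phi(\tau,0)=3^r$.

For $\lambda=az+\ell+bz'\in K^*$ put $c(\lambda)=f(ab,\ell)$. By the theta decomposition of $\phi$, these integers are the coefficients of a weakly holomorphic vector valued modular form of weight $-r/2$. In particular, $c(\lambda)=c(-\lambda)$ depends only on $(\lambda,\lambda)$ and on $\lambda$ modulo $K$, and it vanishes when $(\lambda,\lambda)$ is large. Let
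\[
R=\{\lambda\in K^*\mid(\lambda,\lambda)>0,\ c(\lambda)\neq0\}.
\]
The hyperplanes $\lambda^\perp$, $\lambda\in R$, form a locally finite family in the cone that contains $z+z'$. The components of their complement are the {\bf Weyl chambers}.

The following is the special case for $\phi$ of \cite[Corollary 6.3 and Theorems 10.3, 10.4]{Borcherds}; see \cite[Theorem 4.2]{Gritsenko} for the Weyl vector in terms of Jacobi forms. Our bilinear form is the negative of the one in \cite{Borcherds}.

\begin{thm}[Borcherds]\label{thm:borcherds}
One can attach to every Weyl chamber $W$ a vector $\rho(W)\in K\otimes\QQ$ such that
\begin{enumerate}
\item $\rho(\gamma W)=\gamma\rho(W)$ for all $\gamma\in\tilde O(K)$;
\item $\rho(W')-\rho(W)=\sum c(\lambda)\lambda$, where the sum runs over all $\lambda\in R$ with $(\lambda,W)<0<(\lambda,W')$;
\item for some chamber $W_0$ we have $\rho(W_0)=A(z+z')+\beta$, where $\beta\in M\otimes\QQ$ and $A=\phi(\tau,0)/24=3^{r-1}/8$.
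\end{enumerate}
\end{thm}

We write $\rho=\rho(W_0)$. What matters below is that the jumps in (2) lie in $K^*$, while $A$ has denominator $8$.

\subsection{Wall crossing}

Counting crossings of hyperplanes gives homomorphisms to $\ZZ$, as in Millson's work \cite{Millson}. We compare these homomorphisms with the jumps of $\rho$.

\begin{lem}\label{lem:wall}
Let $\Delta\leq\tilde O(K)$ act trivially on $K^*/3K^*$, and let $\gamma\in\Delta^+$. Then
\[
(\gamma-1)\rho\in\sum_{\delta\in\Delta}(\delta-1)K^*.
\]
\end{lem}

\begin{proof}
No element of $\Delta$ maps a nonzero $\lambda\in K^*$ to $-\lambda$. Indeed, we may divide $\lambda$ by a power of $3$ to get $\lambda\notin3K^*$, and then $\lambda\not\equiv-\lambda$ modulo $3K^*$. So there is a $\Delta$-invariant set $R_+$ such that $R$ is the disjoint union of $R_+$ and $-R_+$.

For a chamber $W$ let $s_\lambda(W)=1$ if $(\lambda,W)>0$, and $s_\lambda(W)=0$ otherwise. For $\delta\in\Delta$ put $\epsilon_\lambda(\delta)=s_\lambda(\delta W_0)-s_\lambda(W_0)$. This is zero for all but finitely many $\lambda\in R$, and
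\[
\epsilon_\lambda(\delta\delta')=\epsilon_\lambda(\delta)+\epsilon_{\delta^{-1}\lambda}(\delta').
\]
Thus for each $\Delta$-orbit $o\subseteq R_+$ the function $\sum_{\lambda\in o}\epsilon_\lambda$ is a homomorphism $\Delta\to\ZZ$, and so it vanishes at $\gamma$.

Pick $\lambda_o\in o$ for each orbit. Since $c$ is even and constant on orbits, parts (1) and (2) of Theorem~\ref{thm:borcherds} give
\[
(\gamma-1)\rho=\sum_{\lambda\in R_+}\epsilon_\lambda(\gamma)c(\lambda)\lambda=\sum_oc(\lambda_o)\sum_{\lambda\in o}\epsilon_\lambda(\gamma)(\lambda-\lambda_o).
\]
Each $\lambda-\lambda_o$ is of the form $(\delta-1)\lambda_o$ with $\delta\in\Delta$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:tower}}

The lattice $L$ is generated by finitely many vectors of negative norm: take one such vector, together with the sums of a large multiple of it and the elements of a basis. It therefore suffices to fix $x\in L$ with $(x,x)<0$ and to prove that
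\begin{equation}\label{eq:goal}
(\gamma-1)x\in8mL
\end{equation}
whenever $m$ is sufficiently divisible, $\Delta\leq G_L(m)$ and $\gamma\in\Delta^+$.

Diagonalize $V$ and let $r=4n+4$. The plane $\QQ z\oplus\QQ z'$ represents every rational number, and by Lagrange's theorem $\langle8\rangle^4\otimes\QQ$ represents every positive one. So we can embed $V$ isometrically in $\tilde V=K\otimes\QQ$ in such a way that $V^\perp$ represents all positive rational numbers. Choose $e\in V^\perp$ with $(e,e)=-(x,x)$. Then $x+e$ is a nonzero isotropic vector, and by Witt's theorem there is an isometry $g$ of $\tilde V$ with $gz=x+e$.

Let $\pi\colon\tilde V\to V$ be the orthogonal projection. We extend every isometry $\delta$ of $V$ to $\tilde V$ by the identity on $V^\perp$. This preserves positivity, and $\delta-1=(\delta-1)\circ\pi$.

Choose a positive integer $t$ such that $L$ contains $t\pi(gK^*)$, $t\pi(g\beta)$ and $tA\pi(gz')$. Let $h$ be the isometry of $\tilde V$ that fixes $M$ and satisfies $hz=t^{-1}z$, $hz'=tz'$. Put $K_1=ghK$ and $\rho_1=gh\rho$. Since
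\[
thK^*=\ZZ z\oplus tM^*\oplus t^2\ZZ z',\qquad th\rho=Az+t\beta+t^2Az',
\]
and $\pi(gz)=x$, we get
\begin{equation}\label{eq:proj}
t\pi(K_1^*)\subseteq L,\qquad t\pi(\rho_1)\in Ax+L.
\end{equation}

Let $m$ be so divisible that $t^{-1}mL\subseteq3K_1$. By \eqref{eq:proj}, every $\delta\in G_L(m)$ satisfies
\[
(\delta-1)K_1^*\subseteq t^{-1}(\delta-1)L\subseteq t^{-1}mL\subseteq3K_1.
\]
Hence $G_L(m)$ lies in $\tilde O(K_1)$ and acts trivially on $K_1^*/3K_1^*$. We may thus apply Lemma~\ref{lem:wall}, transported by the isometry $gh$, to $\Delta\leq G_L(m)$. For $\gamma\in\Delta^+$ it gives $t(\gamma-1)\rho_1\in mL$.

On the other hand, $t(\gamma-1)\rho_1\in A(\gamma-1)x+mL$ by \eqref{eq:proj}. Writing $(\gamma-1)x=my$ with $y\in L$, we conclude that $Ay\in L$. As $A=3^{r-1}/8$, this forces $y\in8L$, which is \eqref{eq:goal}.\qed

\subsection{Fibrations}

We call a torsion-free lattice $\Delta\leq\SL_2(\CC)$ {\bf fibered} if $\Delta\backslash\HH^3$ fibers over the circle. We use Agol's criterion in the form that locates the fibered cover inside the given tower, as is done in \cite{AS}.

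\begin{thm}[Agol {\cite[Theorem 5.1 and its proof]{Agol08}}]\label{thm:agol}
Let $\Delta_0$ be a torsion-free lattice in $\SL_2(\CC)$. Let $\Delta_0\geq\Delta_1\geq\cdots$ be normal subgroups of finite index with trivial intersection such that $\Delta_i^+\leq\Delta_{i+1}$ for all $i$. Then some $\Delta_i$ is fibered.
\end{thm}

\begin{cor}\label{cor:fiber}
If $\Gamma$ is of simplest type, then it has a fibered congruence subgroup.
\end{cor}

\begin{proof}
Let $(V,q)$ be the quadratic space over a totally real field $F$ whose spin group is $B^1$. Following \cite{BHW}, we view $V$ as a $\QQ$-vector space with the form $\mathrm{Tr}_{F/\QQ}\circ q$, which has signature $(4[F:\QQ]-1,1)$. The group $B^1$ acts on it through a morphism of algebraic groups over $\QQ$. Its group of real points is connected, so it acts by positive isometries.

It follows that $\Gamma$ preserves a lattice $L$ in $V$, and that the preimage of each $G_L(m)$ in $\Gamma$ is a normal congruence subgroup. The group $\Gamma(3)$ is torsion-free, and it acts faithfully on $V$ because the kernel of the action is finite. Let $\Delta_i$ be the preimage of $G_L(8^im_0)$ in $\Gamma(3)$. By Proposition~\ref{prop:tower}, these groups satisfy the assumptions of Theorem~\ref{thm:agol}.
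\end{proof}

\section{Free normal subgroups}\label{sec:free}

We need two freeness criteria. The first is due to Bary-Soroker \cite{BS} for free groups, and to Bary-Soroker, Stevenson and Zalesskii \cite{BSZ} for surface groups.

\begin{thm}\label{thm:diamond}
Let $S$ be a free group of finite rank at least $2$, or the fundamental group of a closed orientable surface of genus at least $2$. Let $N$ be a closed subgroup of $\hat S$ of index $\prod_pp^\infty$. Assume that $\hat S$ has closed normal subgroups $N_1,N_2$ with $N_1\cap N_2\leq N$, neither of which is contained in $N$. Then $N\cong\hat F_\omega$.
\end{thm}

The second uses the {\bf generalized derived series} of a profinite group $G$, introduced in \cite{BFW}. Here $G^{(0)}=G$, and $G^{(i+1)}$ is the intersection of those open normal subgroups of $G^{(i)}$ whose quotient is abelian or simple. If some $G^{(i)}$ is trivial, then $G$ is {\bf of finite abelian-simple length}. This holds for solvable groups and for finite groups.

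\begin{thm}[Bary-Soroker, Fehm, Wiese {\cite[Theorem 5.7]{BFW}}]\label{thm:bfw}
Let $N_0$ be a closed normal subgroup of $\hat F_\omega$ whose quotient is of finite abelian-simple length. Then every closed subgroup of $\hat F_\omega$ that contains $N_0$ is isomorphic to $\hat F_\omega$.
\end{thm}

If $\Delta\leq\Gamma$ has finite index, we identify $\hat\Delta$ with the closure of $\Delta$ in $\hat\Gamma$.

\begin{prop}\label{prop:free}
Let $\Delta\leq\Gamma$ be a fibered subgroup of finite index, and let $U=C\cap\hat\Delta$. Then $U$ has a closed normal subgroup $N\cong\hat F_\omega$ with $U/N\cong\hat\ZZ$.
\end{prop}

\begin{proof}
We have $\Delta=S\rtimes\ZZ$, where the fundamental group $S$ of the fiber is as in Theorem~\ref{thm:diamond}. Since $S$ is finitely generated, $\hat\Delta=\hat S\rtimes\hat\ZZ$. Put $N=C\cap\hat S$.

By strong approximation, $\hat\Gamma/C=\prod_v\OO_v^1$, where $v$ runs over the finite places of $k$. For almost all $v$ the factor $\OO_v^1$ is $\SL_2$ of the local ring of integers and is perfect. The product of any finitely many factors above a prime $p$ is a $p$-adic analytic group with semisimple Lie algebra. Hence every open subgroup of $\hat\Gamma/C$ has an open commutator subgroup. The image $\bar S\cong\hat S/N$ of $\hat S$ in $\hat\Gamma/C$ contains the commutator subgroup of the image of $\hat\Delta$, so $\bar S$ is open.

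This has two consequences. First, $\hat SU$ is open in $\hat\Delta$. So $U/N$ is an open subgroup of $\hat\Delta/\hat S=\hat\ZZ$, and thus $U/N\cong\hat\ZZ$.

Second, $\bar S$ has order $\prod_pp^\infty$, and it meets both $\prod_{v\mid2}\OO_v^1$ and $\prod_{v\nmid2}\OO_v^1$ nontrivially. The preimages $N_1,N_2$ of these two subgroups in $\hat S$ are normal, are strictly larger than $N$, and intersect in $N$. By Theorem~\ref{thm:diamond}, $N\cong\hat F_\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By the virtual fibering theorem of Agol \cite{Agol13} and Wise \cite{Wise}, $\Gamma$ has a fibered normal subgroup $\Delta$ of finite index. Then $U=C\cap\hat\Delta$ is open and normal in $C$. If $\Gamma$ is of simplest type, we instead take for $\Delta$ the congruence subgroup of Corollary~\ref{cor:fiber}, so that $U=C$.

Let $N$ be as in Proposition~\ref{prop:free}. Since $\hat\ZZ$ is free, $U\cong N\rtimes\hat\ZZ$. The closed commutator subgroup of $U$ is a normal subgroup of $N$ with abelian quotient, so it is isomorphic to $\hat F_\omega$ by Theorem~\ref{thm:bfw}.
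\end{proof}

\section{Cohomological dimension}\label{sec:scd}

\subsection{Compatible systems of homology classes}

In this subsection $\Delta$ is a torsion-free subgroup of finite index in $\Gamma$, not necessarily a congruence subgroup. We fix a prime $p$ and put $\Delta_n=\Delta\cap\Gamma(p^n)$. These are normal subgroups of $\Delta$ with trivial intersection, and $\Delta_m/\Delta_n$ is a $p$-group for $n\geq m\geq1$.

\begin{lem}\label{lem:filtration}
For all sufficiently large $m$ the following hold.
\begin{enumerate}
\item $\Delta_m/\Delta_{m+2}$ is abelian of exponent dividing $p^2$, and $p^2$ divides $[\Delta_m:\Delta_{m+1}]$.
\item A homomorphism $\Delta_m\to\FF_p$ that vanishes on some $\Delta_n$ vanishes on $\Delta_{m+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $j\geq2$ and $y\in\OO$ we have $(1+p^jy)^p\equiv1+p^{j+1}y$ modulo $p^{j+2}\OO$. So raising to the power $p$ induces injections $\Delta_j/\Delta_{j+1}\to\Delta_{j+1}/\Delta_{j+2}$. These quotients embed in $\OO/p\OO$, hence the injections are bijective for large $j$. It follows that $\Delta_{m+1}$ is generated by $\Delta_n$ and the $p$-th powers of elements of $\Delta_m$, for $m$ large and any $n>m$. This gives (2).

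Commutators and $p^2$-th powers in $\Delta_m$ lie in $\Delta_{m+2}$ as soon as $m\geq2$. If the eventual value of $[\Delta_j:\Delta_{j+1}]$ were $1$ or $p$, then for large $m$ all the groups $\Delta_m/\Delta_n$ would be cyclic. The lattice $\Delta_m$ would then be abelian, which is absurd. This gives (1).
\end{proof}

\begin{lem}\label{lem:freemodule}
Let $(x_n)$ be a nonzero element of $\varprojlim_nH_2(\Delta_n,\FF_p)$. Then there exists $m\geq1$ such that, for all $n\geq m$, the class $x_n$ generates a free $\FF_p[\Delta_m/\Delta_n]$-module of rank one.
\end{lem}

\begin{proof}
The group algebra of the $p$-group $\Delta_m/\Delta_n$ has a unique minimal left ideal, spanned by the sum $\nu$ of all group elements. So it suffices to show that $\nu x_n\neq0$. Now $\nu x_n$ is the image of $x_m$ under the transfer $H_2(\Delta_m,\FF_p)\to H_2(\Delta_n,\FF_p)$. We thus need an $m$ for which all transfers of $x_m$ are nonzero.

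\smallskip\noindent{\sc First Case}: $\Delta$ is not cocompact.

Then $\Delta\backslash\HH^3$ is homotopy equivalent to a finite $2$-complex, so second homology is the group of $2$-cycles. The transfer is injective on chains, and any $m\geq 1$ with $x_m\neq0$ will do.

\smallskip\noindent{\sc Second Case}: $\Delta$ is cocompact.

Poincar\'e duality identifies $H_2(\Delta_n,\FF_p)$ with $\Hom(\Delta_n,\FF_p)$. Under this identification the homological transfer becomes restriction, and $x_m$ is the composition of $x_{m+1}$ with the group theoretic transfer $\Delta_m\to\Delta_{m+1}^{\rm ab}$.

Assume that every $x_m$ vanishes on some $\Delta_n$, and let $m$ be large. By Lemma~\ref{lem:filtration}(2), $x_{m+1}$ factors through $\Delta_{m+1}/\Delta_{m+2}$. We may therefore compute the transfer in the abelian group $\Delta_m/\Delta_{m+2}$. There it raises to the power $[\Delta_m:\Delta_{m+1}]$, so it is trivial by Lemma~\ref{lem:filtration}(1). Hence $x_m=0$ for all large $m$, a contradiction.
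\end{proof}

\begin{prop}\label{prop:vanishing}
We have $\varprojlim_nH_2(\Delta_n,\ZZ_p)=0$ and $\varinjlim_nH^2(\Delta_n,\QQ_p/\ZZ_p)=0$.
\end{prop}

\begin{proof}
The two groups are Pontryagin dual, so we treat the first. The group $H_2(\Delta_n,\ZZ_p)$ is a free $\ZZ_p$-module whose rank is the Betti number $b_2(\Delta_n)$, and its reduction modulo $p$ embeds in $H_2(\Delta_n,\FF_p)$.

Suppose that $(x_n)$ is a nonzero compatible system. After dividing by a power of $p$ we may assume that some $x_n$ is not divisible by $p$. Applying Lemma~\ref{lem:freemodule} to the reduction of $(x_n)$ we find an $m$ with
\[
b_2(\Delta_n)\geq[\Delta_m:\Delta_n]\qquad\text{for all }n\geq m.
\]
By L\"uck's approximation theorem \cite{Lueck}, the ratio $b_2(\Delta_n)/[\Delta:\Delta_n]$ converges to the second $L^2$-Betti number of $\Delta$. This number is zero for hyperbolic $3$-manifolds of finite volume \cite{LottLueck}, a contradiction.
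\end{proof}

\subsection{Proof of Theorem~\ref{thm:scd}}

Since $\Gamma$ is virtually fibered, each of its subgroups $\Delta$ of finite index is good in the sense of Serre: $H^i(\hat\Delta,A)\cong H^i(\Delta,A)$ for all $i$ and all finite modules $A$, see \cite[I.2.6]{Serre} and \cite{GJZ}.

Let $U$ be an open subgroup of $C$. Then $U=C\cap\hat\Delta$ for a subgroup $\Delta\leq\Gamma(3)$ of finite index, and $U$ is the intersection of the closures of the groups $\Delta\cap\Gamma(m)$. Therefore
\begin{equation}\label{eq:limit}
H^i(U,A)=\varinjlim\nolimits_mH^i(\Delta\cap\Gamma(m),A)
\end{equation}
for every finite abelian group $A$ with trivial action. As the groups $\Delta\cap\Gamma(m)$ have finite classifying spaces, \eqref{eq:limit} also holds for $A=\QQ_p/\ZZ_p$.

The group $H^3(\Delta\cap\Gamma(m),\FF_p)$ is zero if $\Gamma$ is not cocompact. Otherwise it is killed by restriction to any subgroup of finite index divisible by $p$. Thus $H^3(U,\FF_p)=0$ for every open $U$. The same then holds for a Sylow $p$-subgroup of $C$, so $\cd_p(C)\leq2$.

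Next we apply Proposition~\ref{prop:vanishing} to each of the groups $\Delta\cap\Gamma(m)$. Together with \eqref{eq:limit} it shows that $H^2(U,\QQ_p/\ZZ_p)=0$. This group is the $p$-primary part of $H^3(U,\ZZ)$.

If $\cd_p(C)=2$, then the vanishing of this $p$-primary part for all open $U$ is equivalent to $\scd_p(C)=2$, by \cite[I.3.3, Corollary 4]{Serre}. If $\cd_p(C)\leq1$, then $\scd_p(C)\leq\cd_p(C)+1\leq2$. In both cases equality holds, since $C$ contains $\ZZ_p$ by Theorem~\ref{thm:structure}.

Finally, a closed subgroup $H$ of $C$ has strict cohomological dimension at most $2$, so $H^2(H,\QQ/\ZZ)=H^3(H,\ZZ)=0$.\qed

\section{Further applications}\label{sec:appl}

\subsection{Characteristic subgroups}

The free subgroup $N$ of Proposition~\ref{prop:free} depends on a fibration. The next result gives free subgroups that involve no choice.

\begin{thm}
For every arithmetic Kleinian group there exists $i$ such that $C^{(j)}\cong\hat F_\omega$ for all $j>i$. If $\Gamma$ is of simplest type, one can take $i=0$.
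\end{thm}

\begin{proof}
Let $N\unlhd U\unlhd C$ be as in the proof of Theorem~\ref{thm:structure}. Since $C/U$ is finite, $C^{(i)}\leq U$ for some $i$, and for simplest type $U=C$. As $U/N$ is abelian, $C^{(j)}\leq N$ for $j>i$. The group $C/C^{(j)}$ is of finite abelian-simple length, and this property passes to closed normal subgroups \cite[Lemma 2.7]{BFW}. Hence $N/C^{(j)}$ has it too, and Theorem~\ref{thm:bfw} applies.
\end{proof}

\subsection{Projectivity}

\begin{thm}\label{thm:proj}
Let $p$ be a prime. Then $\cd_p(C)=1$ if and only if $U^{\rm ab}$ has no element of order $p$ for every open subgroup $U$ of $C$. If this fails, then there are a torsion-free subgroup $\Delta\leq\Gamma$ of finite index and a constant $c>0$ such that
\[
\dim H_1(\Delta\cap\Gamma(p^n),\FF_p)\geq c\,[\Delta:\Delta\cap\Gamma(p^n)]\qquad\text{for all large }n.
\]
\end{thm}

\begin{proof}
By Theorem~\ref{thm:scd}, $H^2(U,\FF_p)$ is the cokernel of multiplication by $p$ on $H^1(U,\QQ/\ZZ)$. It is thus dual to the kernel of multiplication by $p$ on $U^{\rm ab}$. The first assertion follows, since $\cd_p(C)\leq1$ if and only if $H^2(U,\FF_p)=0$ for all open $U$.

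If $H^2(U,\FF_p)\neq0$, then by \eqref{eq:limit} some torsion-free $\Delta$ of finite index carries a class in $H^2(\Delta,\FF_p)$ that survives on every $\Delta_n=\Delta\cap\Gamma(p^n)$. Dually, $\varprojlim_nH_2(\Delta_n,\FF_p)\neq0$. By Lemma~\ref{lem:freemodule} there is an $m$ with $\dim H_2(\Delta_n,\FF_p)\geq[\Delta_m:\Delta_n]$ for $n\geq m$. Since the Euler characteristic is zero, $\dim H_1(\Delta_n,\FF_p)\geq\dim H_2(\Delta_n,\FF_p)$.
\end{proof}

\subsection{Prosolvable quotients}

For Bianchi groups the cusps provide the cohomology that is needed to solve split embedding problems with minimal abelian kernel.

\begin{lem}\label{lem:cusps}
Let $\Gamma$ be a Bianchi group, $U$ an open subgroup of $C$, and $A$ a nonzero finite discrete $\FF_p[U]$-module. Then $H^1(U,A)$ is infinite.
\end{lem}

\begin{proof}
By Shapiro's lemma we may assume that $U=C$. The action extends to the closure of $\Gamma(m_1)$ for some $m_1\geq3$. Its kernel there contains an open normal subgroup of $\hat\Gamma$, say of index $e$. Let $m=2^jem_1$. A parabolic element of $\Gamma(m)$ has trace $2$, so it is of the form $1+my$ with $y\in\OO$ and $y^2=0$. It is the $e$-th power of $1+(m/e)y\in\Gamma$, hence it acts trivially on $A$.

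Let $X$ be the compact manifold obtained by truncating the $t$ cusps of $\Gamma(m)\backslash\HH^3$. We have an exact sequence
\[
H^2(X,A)\to H^2(\partial X,A)\to H^3(X,\partial X;A),
\]
whose middle term is $A^t$ and whose last term is $H_0(X,A)$. So $\dim H^2(X,A)\geq(t-1)\dim A$. As $X$ has Euler characteristic zero, also $\dim H^1(\Gamma(m),A)\geq(t-1)\dim A$.

Let $G$ be the closure of $\Gamma(m)$ in $\hat\Gamma/C$. The kernel of the restriction $H^1(\Gamma(m),A)\to H^1(C,A)$ is $H^1(G,A^C)$. The group $G$ is the product of a finitely generated group that does not depend on $j$ and of a principal congruence subgroup above $2$, which for large $j$ is generated by six elements. Hence the dimension of this kernel is bounded independently of $j$.

On the other hand, $[\Gamma:\Gamma(m)]$ grows like $64^j$, while the corresponding index for the stabilizer of a cusp grows like $4^j$. So $t$ tends to infinity with $j$.
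\end{proof}

\begin{thm}\label{thm:solv}
For a Bianchi group the following are equivalent.
\begin{enumerate}
\item $C$ is projective.
\item $U^{\rm ab}$ is torsion-free for every open subgroup $U$ of $C$.
\item For every open subgroup $U$ of $C$, the maximal prosolvable quotient of $U$ is free prosolvable of countable rank.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{thm:proj} gives the equivalence of (1) and (2), and clearly (3) implies (2).

Assume (1). By Iwasawa's criterion \cite[Section 3.5]{RZ} and induction on the kernel, it suffices to lift each epimorphism $\varphi\colon U\to G/A$ to an epimorphism $U\to G$, where $G$ is a finite solvable group and $A$ is a minimal normal subgroup. Since $U$ is projective, $\varphi$ has a lift. The image of any lift is either $G$ or a complement of $A$, so we may assume that $G=A\rtimes(G/A)$.

In this case the lifts correspond to the cocycles $U\to A$, and there are infinitely many by Lemma~\ref{lem:cusps}. A lift whose image is a complement of $A$ factors through $\varphi$, and there are only finitely many of those. Hence some lift is surjective.
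\end{proof}

We do not know whether these equivalent conditions hold. Even granting them, a proof that $C\cong\hat F_\omega$ would still have to treat embedding problems with non-abelian minimal kernel.

\end{document}
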